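\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\nash}{\mathit{NASH}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Axiomatic Characterization of\\ Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandl and Brandt showed that consequentialism, consistency, and rationality single out Nash equilibrium among all solution concepts with non-empty values. We give a short and elementary proof of their theorem, for any number of players and arbitrary real payoffs and probabilities. It has two ingredients: \emph{(i)} one averaging step turns a profitable deviation into a dominant action that is never played, and \emph{(ii)} expanding the payoffs around an equilibrium splits the game into games with dominant actions and variants of matching pennies. The first ingredient also gives the robust form of the theorem, and the second shows that the full characterization holds within two-player zero-sum games.
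\end{abstract}

\noindent\textbf{Keywords:} Nash equilibrium, axiomatic method, matching pennies, systematic sampling

\section{Introduction}

Since \citet{Nash51}, equilibrium has been defined one game at a time, through the incentives of players who maximize expected payoffs. Can it also be recognized from the way its predictions for different games fit together? \citet{BB24} showed that it can. They fix the set of players, consider solution concepts that select at least one mixed strategy profile in every finite game, and make three demands.

\begin{quote}
\textbf{Consequentialism.} Whether a profile is selected depends only on the total probability of each group of duplicate actions, not on the number or the names of the duplicates.

\textbf{Consistency.} Averaging the payoffs of two games never removes a profile that is selected in both.

\textbf{Rationality.} No selected profile ignores a strictly dominant action altogether.
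\end{quote}

Their main theorem says that such a solution concept selects exactly the Nash equilibria. The original proof takes twelve lemmas. Eleven of them serve to show that no equilibrium is left out. They include a Birkhoff--von Neumann theorem for tensors, several decompositions of special games, and three successive reductions that deal with unplayed actions.

We prove the theorem from two lemmas, neither of which mentions solution concepts. The first represents a mixed strategy by a random list of actions whose frequencies are \emph{always} close to that strategy. If players choose lists instead of actions, a profitable deviation becomes a dominant action, so only equilibria can be selected. The second writes a game with a given equilibrium as an average of games in which, up to duplicate actions, there is no other equilibrium. Hence every equilibrium must be selected. No case distinction is needed for irrational probabilities or for equilibria that are not quasi-strict.

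Section~\ref{sec:related} reviews earlier work and the ideas we borrow from it, and Section~\ref{sec:model} fixes notation. Section~\ref{sec:char} contains the theorem and its entire proof. Sections~\ref{sec:robust} and~\ref{sec:discussion} record by-products on which the proof does not depend.

\section{Related Work}\label{sec:related}

Axiomatizations of Nash equilibrium that vary the set of players go back to \citet{PT96} and \citet{NPRV96}. The axioms studied here keep the players fixed. \citet{BB19} used them to characterize maximin strategies in two-player zero-sum games.

The closest work is that of \citet{BB24}, whose proof of Theorem~\ref{thm:main} is the only one we know of.\footnote{A note by \citet{Sch24} disputes the theorem. The proof below uses none of the original lemmas and confirms the statement under the definitions in Sections~\ref{sec:model} and~\ref{sec:char}.} We keep their overall plan. They, too, average over blow-ups of a game to create an unplayed dominant action, and they, too, decompose games into ones with a unique equilibrium, among them games in which the players are arranged in a cycle. The difference lies in how the plan is carried out. Lemma~\ref{lem:lists} replaces their two rounds of row operations by a single average. Lemma~\ref{lem:decomp} replaces their appendix on the converse inclusion by an expansion of the payoff functions whose terms involve only two actions per player.

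Two later papers contain related arguments. \citet{Bra26} characterizes correlated and coarse correlated equilibrium, assuming in addition continuity and convex values. One of his steps writes two-player zero-sum games as averages of blow-ups of matching pennies. \citet{SSTW25} derive refinements of Nash and of logit equilibrium from axioms that include bracketing and monotonicity in expected payoffs. They play many independent copies of a game at once, which resembles our use of lists. Neither paper proves Theorem~\ref{thm:main}.

Our tools are classical. The lists are drawn by systematic sampling \citep{Mad49}. The expansion into products of centered two-valued functions is familiar from the Fourier analysis of product distributions \citep[see][Chapter~8]{OD14}. The cyclic games are variants of the three-player matching pennies game of \citet{Jor93}. Everything we need about these tools is proved below.

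\section{The Model}\label{sec:model}

Fix a set of players $N=\{1,\dots,n\}$ and an infinite set $U$ of possible actions. A \emph{game} is a function $G\colon A\to\R^n$, where $A=A_1\times\dots\times A_n$ and each $A_i$ is a finite non-empty subset of $U$. Since $U$ is infinite, any finite non-empty set can serve as an action set once we fix names in $U$ for its elements. We do so without comment.

Write $\Delta X$ for the set of probability distributions on a finite set $X$, $\one_S$ for the indicator function of a set $S$, and $[m]=\{1,\dots,m\}$. A \emph{profile} is an element $p$ of $\Delta A_1\times\dots\times\Delta A_n$, and $G_i(p)$ is the expected payoff of player $i$ when the players randomize independently. The profile $p$ is a \emph{Nash equilibrium} if $G_i(a_i,p_{-i})\le G_i(p)$ for all $i\in N$ and $a_i\in A_i$. The set of equilibria is $\nash(G)$.

Let $G'$ be a game on $A'$ and let $\phi=(\phi_1,\dots,\phi_n)$ consist of surjections $\phi_i\colon A_i\to A_i'$. We call $G=G'\circ\phi$ a \emph{blow-up} of $G'$, and $G'$ a \emph{blow-down} of $G$. Actions with the same image under $\phi_i$ are \emph{clones}. The \emph{pushforward} $\phi_*p$ of a profile $p$ on $A$ gives probability $p_i(\phi_i^{-1}(a_i'))$ to each $a_i'\in A_i'$. Since $G(p)=G'(\phi_*p)$ and the $\phi_i$ are onto,
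\begin{equation}\label{eq:nashblowup}
p\in\nash(G)\quad\Longleftrightarrow\quad\phi_*p\in\nash(G').
\end{equation}

A \emph{solution concept} $f$ assigns to each game $G$ a set $f(G)$ of profiles of $G$. It is \emph{total} if $f(G)$ is never empty.

\section{Characterization of Nash Equilibrium}\label{sec:char}

The following three axioms are those of \citet{BB24}.

\begin{definition}[Consequentialism]
For every blow-up $G=G'\circ\phi$ and every profile $p$ of $G$, we have $p\in f(G)$ if and only if $\phi_*p\in f(G')$.
\end{definition}

\begin{definition}[Consistency]
If $G$ and $G'$ have the same action sets and $p\in f(G)\cap f(G')$, then $p\in f(\lambda G+(1-\lambda)G')$ for all $\lambda\in[0,1]$.
\end{definition}

By induction, consistency extends to convex combinations of finitely many games. An action $a_i$ is \emph{dominant} in $G$ if $G_i(a_i,a_{-i})>G_i(a_i',a_{-i})$ for all $a_i'\ne a_i$ and all $a_{-i}$.

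\begin{definition}[Rationality]
If $a_i$ is dominant in $G$ and $p\in f(G)$, then $p_i(a_i)>0$.
\end{definition}

The solution concept $\nash$ is total \citep{Nash51}. It satisfies consequentialism by~\eqref{eq:nashblowup}, consistency because the equilibrium inequalities are linear in $G$, and rationality because a dominant action is the only best response. The theorem asserts that nothing else has these properties.

\begin{theorem}[\citealp{BB24}]\label{thm:main}
If a total solution concept $f$ satisfies consequentialism, consistency, and rationality, then $f=\nash$.
\end{theorem}

\subsection{Only Equilibria Are Selected}

For a finite set $X$ and a list $w\in X^m$, let $\bar w\in\Delta X$ be the distribution that records the relative frequencies of the entries of $w$. For $r\in\Delta X$, define
\[
W_m(r)=\bigl\{w\in X^m\colon |\bar w(x)-r(x)|\le 2/m\text{ for all }x\in X\bigr\}.
\]
We need a random list that lies in $W_m(r)$ with certainty, although each of its entries is distributed exactly as $r$. Independent draws do not achieve this, but equally spaced ones do.

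\begin{lemma}[Balanced lists]\label{lem:lists}
For all $r\in\Delta X$ and $m\ge1$, there is a distribution $q$ on $W_m(r)$ such that, for each $k\in[m]$, the map $w\mapsto w(k)$ sends $W_m(r)$ onto $X$ and pushes $q$ forward to $r$.
\end{lemma}

\begin{proof}
Cut a circle of circumference $1$ into half-open arcs, one of length $r(x)$ for each $x\in X$. Place $m$ equally spaced points on the circle and rotate them by a uniformly random angle. Let $w(k)$ be the label of the arc that contains the $k$th point, and let $q$ be the distribution of $w$.

Each point is uniformly distributed, so $w(k)$ has distribution $r$. The number of points in arc $x$ differs from $mr(x)$ by at most $1$, so $|\bar w(x)-r(x)|\le1/m$. Thus $w$ lies in $W_m(r)$, and it stays there if its $k$th entry is overwritten by any element of $X$. This gives surjectivity.
\end{proof}

Now let every player submit a list, and play the original game with one randomly chosen entry from each list. If all available lists are balanced, a player faces nearly the same lottery whatever her opponents submit.

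\begin{proof}[Proof of Theorem~\ref{thm:main}, $f\subseteq\nash$]
Let $p\in f(G)$ and suppose that $G_j(a_j^*,p_{-j})>G_j(p)$ for some player $j$ and action $a_j^*$. Expected payoffs are continuous in the profile, so we can fix $m$ large enough that, with $W_i=W_m(p_i)$,
\begin{equation}\label{eq:gap}
G_j(a_j^*,\bar w_{-j})>G_j(\bar w_j,\bar w_{-j})\qquad\text{for all }w\in W_1\times\dots\times W_n.
\end{equation}
In particular, the constant list $w_j^*=(a_j^*,\dots,a_j^*)$ is not in $W_j$. Let $B_j=W_j\cup\{w_j^*\}$, and let $B_i=W_i$ for $i\ne j$. Lemma~\ref{lem:lists} gives a distribution $q_i$ on each $W_i$. Together these form a profile $q$ on $B=B_1\times\dots\times B_n$ with $q_j(w_j^*)=0$.

For $k\in[m]^n$, define $\phi^k\colon B\to A$ by $\phi^k(w)=(w_1(k_1),\dots,w_n(k_n))$. By Lemma~\ref{lem:lists}, $G\circ\phi^k$ is a blow-up of $G$ and $\phi^k_*q=p$. Consequentialism gives $q\in f(G\circ\phi^k)$ for every $k$. Consistency then gives $q\in f(\bar G)$, where
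\begin{equation}\label{eq:average}
\bar G(w)=\frac1{m^n}\sum_{k\in[m]^n}G(\phi^k(w))=G(\bar w_1,\dots,\bar w_n).
\end{equation}
By~\eqref{eq:gap}, $w_j^*$ is dominant in $\bar G$. As $q_j(w_j^*)=0$, rationality is violated.
\end{proof}

\subsection{All Equilibria Are Selected}

By totality and the inclusion just proved, $f$ selects the equilibrium of any game that has only one. Consistency spreads this to other games. For example, $f$ must select the mixed equilibrium of the coordination game on the left, because it is the only equilibrium of each game on the right:
\[
\begin{pmatrix}1,1&-1,-1\\-1,-1&1,1\end{pmatrix}
=\frac12\begin{pmatrix}3,-1&-3,1\\-3,1&3,-1\end{pmatrix}
+\frac12\begin{pmatrix}-1,3&1,-3\\1,-3&-1,3\end{pmatrix}.
\]
Here a large multiple of matching pennies has been added once with each sign. The next lemma applies the same device to each term in an expansion of an arbitrary game.

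Say that $p$ is the \emph{essentially unique} equilibrium of $H$ if $H$ is a blow-up $H'\circ\phi$ with $\nash(H')=\{\phi_*p\}$.

\begin{lemma}[Decomposition of games]\label{lem:decomp}
Let $p\in\nash(G)$ and assume that no $p_i$ is a pure strategy. Then $G$ is a convex combination of finitely many games in which $p$ is the essentially unique equilibrium.
\end{lemma}

\begin{proof}
Multiplying a game by a positive number does not change its equilibria. It therefore suffices to write $G$ as a linear combination of such games with positive coefficients.

\medskip\noindent\emph{Step 1: Expanding the payoffs.}
Call $S\subseteq A_\ell$ \emph{uncertain} if $0<p_\ell(S)<1$, and in this case call the function $z_\ell=\one_S-p_\ell(S)$ on $A_\ell$ a \emph{bet}. A bet has mean $0$ under $p_\ell$ and takes exactly two values, one in $(-1,0)$ and one in $(0,1)$.

The indicators of uncertain sets span $\R^{A_\ell}$. Indeed, $\{b\}$ is uncertain whenever $p_\ell(b)>0$, because $p_\ell$ is not pure. If $p_\ell(a)=0$, then for any such $b$ the set $\{a,b\}$ is uncertain as well, and $\one_{\{a\}}=\one_{\{a,b\}}-\one_{\{b\}}$.

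Hence each $G_i$ is a linear combination of products $\prod_{\ell\in N}\one_{S_\ell}(a_\ell)$ with all $S_\ell$ uncertain. Substitute $\one_{S_\ell}=z_\ell+p_\ell(S_\ell)$ and multiply out. This writes $G_i$ as a finite sum of terms
\begin{equation}\label{eq:term}
c\prod_{\ell\in T}z_\ell(a_\ell),
\end{equation}
where each term comes with its own $c\in\R$, $T\subseteq N$, and bets $z_1,\dots,z_n$. The terms with $T\subseteq\{i\}$ depend only on $a_i$. All other terms have mean $0$ when the opponents of $i$ play $p_{-i}$. So the former add up to
\[
D_i(a):=G_i(a_i,p_{-i}).
\]
Thus $G$ is the sum of the game $D=(D_1,\dots,D_n)$ and finitely many games $E$ of the following kind: one player $i$ receives a payoff~\eqref{eq:term}, where $T$ contains some $j\ne i$, and everyone else receives~$0$.

\medskip\noindent\emph{Step 2: The game $D$.}
In $D$, a player's action affects only her own payoff. Merging her actions with equal payoff, for each player, gives a blow-down in which everyone has a dominant action. The profile of these actions is the only equilibrium. It is the pushforward of $p$, because $p\in\nash(G)$ means that each $p_i$ is supported on the maximizers of $G_i(\cdot,p_{-i})$. So $p$ is the essentially unique equilibrium of $D$.

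\medskip\noindent\emph{Step 3: The games $E$.}
Fix $E$ together with its $i$, $j$, $c$, $T$, and $z_1,\dots,z_n$. Since $j\neq i$, we have $n\ge2$. Arrange all players in a cycle in which $j$ directly follows $i$, and write $\ell^+$ for the successor of $\ell$. Fix $M>|c|$. For each $s\in\{-1,1\}^N$ with $\prod_\ell s_\ell=-1$, define a game $E^s$ by
\[
E^s_\ell(a)=E_\ell(a)+Ms_\ell\,z_\ell(a_\ell)\,z_{\ell^+}(a_{\ell^+}).
\]
Flipping two signs preserves the product, so each $s_\ell$ equals $1$ for exactly half of these vectors. Hence $E$ is the average of the games $E^s$. It remains to show that $p$ is the essentially unique equilibrium of each $E^s$.

All payoffs in $E^s$ depend on $a_\ell$ only through $z_\ell(a_\ell)$, so $E^s$ has a blow-down with two actions per player. There, a strategy of player $\ell$ is determined by the mean $x_\ell$ of $z_\ell$. This mean ranges over a closed subinterval of $[-1,1]$ with $0$ in its interior, and the pushforward of $p$ is $x=0$. No product in $E^s$ involves the same player twice, so expected payoffs are obtained by replacing each $z_\ell$ by $x_\ell$.

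The payoff of player $\ell$ is therefore affine in $x_\ell$. Its slope is $Ms_\ell x_{\ell^+}$, except when $\ell=i\in T$, in which case it is
\[
\Bigl(Ms_i+c\prod_{h\in T\setminus\{i,j\}}x_h\Bigr)\,x_{i^+}.
\]
Since $M>|c|$, in both cases the slope has the same sign as $s_\ell x_{\ell^+}$.

At $x=0$ all slopes vanish, so this is an equilibrium. In any equilibrium, $x_{\ell^+}\ne0$ forces $x_\ell$ to the endpoint of its interval for which
\[
\sgn x_\ell=s_\ell\,\sgn x_{\ell^+}.
\]
If one coordinate were non-zero, then going backward around the cycle would show that all are non-zero and that this equation holds for every $\ell$. Multiplying the $n$ equations would give $\prod_\ell s_\ell=1$, contrary to the choice of $s$. So $x=0$ is the only equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $\nash\subseteq f$]
Let $p\in\nash(G)$. Replace each action by two clones and split its probability equally between them. By~\eqref{eq:nashblowup} and consequentialism, it suffices to treat the resulting game and profile, so we may assume that no $p_i$ is pure.

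By Lemma~\ref{lem:decomp}, $G$ is a convex combination of blow-ups $H=H'\circ\phi$ with $\nash(H')=\{\phi_*p\}$. For each of them, totality and $f\subseteq\nash$ give $f(H')=\{\phi_*p\}$, and consequentialism gives $p\in f(H)$. Consistency now gives $p\in f(G)$.
\end{proof}

\section{Robustness of the Characterization}\label{sec:robust}

\citet{BB24} also show that the inclusion $f\subseteq\nash$ survives small violations of the axioms. The list construction gives this with few changes. In this section, solution concepts are defined on the games with payoffs in $[0,1]$.\footnote{Brandl and Brandt speak of normalized games, in which the bounds $0$ and $1$ are attained by every non-constant payoff function. That class is not closed under averaging, so we impose the conditions on all games with payoffs in $[0,1]$.} The distance between two profiles is $\max_i\|p_i-q_i\|_1$.

We call $f$ \emph{equivariant} if permuting the actions of a game permutes the selected profiles accordingly. The following conditions are implied by the $\delta$-versions of the three axioms in their paper.
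\begin{enumerate}
\item[(a)] For every blow-up $G=G'\circ\phi$, whether $q\in f(G)$ depends only on $\phi_*q$, and every $p\in f(G')$ is within $\delta$ of $\phi_*q$ for some $q\in f(G)$.
\item[(b)] If a profile is selected in each of finitely many games, then every convex combination of them has a selected profile within $\delta$ of it.
\item[(c)] Call an action \emph{$\delta$-dominated} if some other action always pays its player at least $\delta$ more. In a selected profile, each player's $\delta$-dominated actions have total probability at most $1/2$.
\end{enumerate}

\begin{theorem}\label{thm:robust}
Let $0<\eps\le1$ and $\delta=\eps/(5n)$. If $f$ is equivariant and satisfies \textup{(a)--(c)}, then no player can gain more than $\eps$ by deviating from a selected profile.
\end{theorem}

\begin{proof}
Suppose that $p\in f(G)$ and $G_j(a_j^*,p_{-j})>G_j(p)+\eps$. Fix $m$ with $2|A_i|/m\le\delta$ for all $i$. This time, let $W_i$ consist of all $w_i\in A_i^m$ with $\|\bar w_i-p_i\|_1\le2\delta$. Then $W_i\supseteq W_m(p_i')$ for every $p_i'$ within $\delta$ of $p_i$.

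Payoffs at two profiles differ by at most $n$ times their distance, so~\eqref{eq:gap} holds with a margin of at least $\eps-4n\delta\ge\delta$. Define $w_j^*$, $B$, $\phi^k$, and $\bar G$ as before. All actions of $j$ other than $w_j^*$ are then $\delta$-dominated in $\bar G$.

Fix $k^0\in[m]^n$. By (a), there is a profile $p'$ within $\delta$ of $p$ such that, for $k=k^0$, the set $f(G\circ\phi^k)$ contains every $q$ with $\phi^k_*q=p'$. By equivariance, the same holds for every $k$, since exchanging positions $k_i^0$ and $k_i$ in the lists of each player $i$ is a permutation $\pi$ of actions with $\phi^k=\phi^{k^0}\circ\pi$.

Applying Lemma~\ref{lem:lists} to each $p_i'$ thus gives a profile $q$ with $q_j(w_j^*)=0$ that is selected in all games $G\circ\phi^k$. By (b), some profile in $f(\bar G)$ gives $w_j^*$ probability at most $\delta<1/2$. This contradicts (c).
\end{proof}

\section{Discussion}\label{sec:discussion}

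We close with two remarks on the reach of the argument.

\paragraph{Role of the axioms}
As in the original proof, totality is not used for $f\subseteq\nash$. For the converse, all we need beyond consequentialism and consistency is that $f$ selects the equilibrium in the games of Steps~2 and~3. These are games in which everyone has a dominant action and perturbed cyclic matching pennies games with two actions per player. Their equilibria were computed by hand, so Nash's existence theorem is used only to see that $\nash$ itself is total.

\paragraph{Restricted classes of games}
\citet{BB24} observe that $f\subseteq\nash$ holds on every class of games that is closed under blow-ups, blow-downs, and convex combinations. This is also visible in~\eqref{eq:average}. They leave open for which classes the converse holds. Our expansion shows that it holds for two-player zero-sum games \citep[cf.][for a related statement under additional assumptions]{Bra26}.

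Let $G_2=-G_1$ and $p\in\nash(G)$, where after cloning neither strategy is pure. Step~1 writes $G_1$ as $u(a_1)+v(a_2)$ plus terms $c\,z_1(a_1)z_2(a_2)$ with $c\ne0$. Regard each summand as player~1's payoff in a zero-sum game. The product terms vanish as soon as one player uses her strategy in $p$, so $p$ is an equilibrium of the game given by $u+v$. It is essentially unique, because merging actions with equal values of $u$, and likewise of $v$, leaves each player with a dominant action. Each product term gives the cyclic game of Step~3 with $E=0$, $M=|c|$, and $s=(\sgn c,-\sgn c)$. All games involved are zero-sum. Hence Theorem~\ref{thm:main} also holds for solution concepts that are defined only on two-player zero-sum games.

\end{document}
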